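\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Large data wave operators for Zakharov-Kuznetsov equation]
{Large data wave operators and sharp scattering rates for
Zakharov-Kuznetsov equation in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zakharov-Kuznetsov equation, wave operator, large data}
\subjclass[2020]{Primary 35Q53, Secondary 35P25}

\begin{document}

\begin{abstract}
We solve the final state problem for the two dimensional
Zakharov-Kuznetsov equation with no restriction on the size of the data.
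The data belong to an unweighted space which contains the class treated
by Segata under a smallness assumption, and the solution is unique among
those which approach the free wave in $L^2$ at the rate $o(t^{-1/3})$.
For Schwartz data we prove that such a solution exists if and only if the
Fourier transform vanishes on the two lines where the dispersion
degenerates, and in that case we find the exact rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

We consider the behavior as $t\to\infty$ of real valued solutions to the
Zakharov-Kuznetsov equation
\begin{equation}\label{ZK1}
\pt_tu+\pt_x^3u+\pt_x\pt_y^2u=\pt_x(u^2),\qquad(t,x,y)\in\R\times\R^2.
\end{equation}
This model for ion-acoustic waves in a magnetic field goes back to
Zakharov-Kuznetsov \cite{ZK}; see Lannes-Linares-Saut \cite{LLS} for its
derivation. The flow preserves the $L^2$ norm and the energy. The Cauchy
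problem was solved globally in $H^1$ by Faminskii \cite{F}, and locally in
$H^s$, $s>1/2$, by Gr\"unrock-Herr \cite{GH} and Molinet-Pilod \cite{MP}.
Kinoshita \cite{K} reached $s>-1/4$, which gives global solutions in $L^2$.

Small solutions are known to scatter when the dimension or the power is
higher, see Herr-Kinoshita \cite{HK}, Farah-Linares-Pastor \cite{FLP},
Anjolras \cite{A} and Correia-Kinoshita \cite{CK}. Equation (\ref{ZK1}) is
a borderline case, since its free waves decay at best like $t^{-1}$. As in
\cite{GH}, we put $x_1=2^{-2/3}(x+\sqrt3y)$, $x_2=2^{-2/3}(x-\sqrt3y)$,
$v=2^{-2/3}u$, and work with
\begin{equation}\label{ZK}
\cL v=\pt_+(v^2),\qquad \cL:=\pt_t+\pt_{x_1}^3+\pt_{x_2}^3,\qquad
\pt_+:=\pt_{x_1}+\pt_{x_2}.
\end{equation}
Let $V(t)=e^{-t(\pt_{x_1}^3+\pt_{x_2}^3)}$. Segata \cite{S1} constructed a
solution with $\|v(t)-V(t)v_\infty\|_{H^2}\lesssim t^{-\alpha}$,
$2/3<\alpha<1$, for final data $v_\infty$ which are small in the norm
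\begin{align*}
\|f\|_X={}&\|\langle x\rangle|\pt_{x_1}\pt_{x_2}|^{-\frac12}f\|_{W^{3,1}}\\
&+\sum_{j=1}^2\Big(\|\langle x\rangle\pt_{x_j}^{-1}f\|_{H^3}
+\|\langle x\rangle\pt_{x_{3-j}}\pt_{x_j}^{-2}f\|_{H^3}
+\|\pt_{x_j}^{-2}f\|_{H^3}\Big).
\end{align*}
In three dimensions, where the decay is integrable in time, he treated
large data \cite{S2}. We know of no large data result in two dimensions.

To state our theorems, let $Y$ be the space of real valued $f$ such that
\begin{equation}\label{Y}
\widehat f(\xi)=|\xi_1\xi_2|^{\frac12}\langle\xi\rangle^{-3}\widehat G(\xi),
\qquad G\in L^1(\R^2),\qquad \widehat G=0\ \text{ on }\{\xi_1\xi_2=0\},
\end{equation}
with $\|f\|_Y=\|G\|_{L^1}$. Then $Y\subset L^2$. Moreover
$X\subset Y\cap H^2$: the first term of $\|f\|_X$ controls $\|G\|_{L^1}$,
while $\pt_{x_j}^{-1}f\in H^3$ gives $f\in H^2$ and forces the continuous
function $\widehat G$ to vanish on the axes. By a global solution we mean
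one of the solutions $v\in C(\R;L^2)$ constructed in \cite{K}, see Lemma
\ref{lemK}.

\begin{thm}\label{main}
There exists $\kappa>0$ with the following property. For every
$v_\infty\in Y$, equation (\ref{ZK}) has exactly one global solution $v$
such that
\begin{equation}\label{class}
\lim_{t\to\infty}t^{\frac13}\|v(t)-V(t)v_\infty\|_{L^2}=0,
\end{equation}
and $\|v(t)-V(t)v_\infty\|_{L^2}\lesssim t^{-1/3-\kappa}$ for $t\ge1$. If
$\|v_\infty\|_X<\infty$, then $v\in C(\R;H^2)$ and
\begin{equation}\label{rateX}
\|v(t)-V(t)v_\infty\|_{H^2}\lesssim t^{-1},\qquad t\ge1.
\end{equation}
\end{thm}

Thus the wave operator $v_\infty\mapsto v(0)$ is defined on all of $Y$. The
case $t\to-\infty$ follows from the symmetry $(t,x)\mapsto(-t,-x)$. The
exponent $1/3$ in (\ref{class}) is the one dictated by the scaling
$v\mapsto\lambda^2v(\lambda^3t,\lambda x)$.

The second theorem shows that a condition on the axes cannot be avoided,
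and that the rate in (\ref{rateX}) is optimal. For real valued
$v_\infty\in\cS(\R^2)$, let $n$ be the largest number in $\{0,1,2\}$ such
that $\widehat{v_\infty}\in(\xi_1\xi_2)^n\cS(\R^2)$. We set
\[
\rho_0(t)=t^{-\frac13},\qquad \rho_1(t)=t^{-1}(\log t)^{\frac12},\qquad
\rho_2(t)=t^{-1}.
\]

\begin{thm}\label{sharp}
Let $v_\infty\in\cS(\R^2)$ be real valued and nonzero.

\noindent
(i) If $n\ge1$, then $v_\infty\in Y$. For every $m$, the solution in Theorem
\ref{main} belongs to $C(\R;H^m)$ and satisfies
$\|v(t)-V(t)v_\infty\|_{H^m}\lesssim\rho_n(t)$ for $t\ge2$.

\noindent
(ii) For $n=0,1,2$, every distributional solution $v\in C(\R;L^2)$ of
(\ref{ZK}) satisfies
\[
\liminf_{T\to\infty}\ \rho_n(T)^{-1}\sup_{T\le t\le2T}
\|v(t)-V(t)v_\infty\|_{L^2}>0.
\]
In particular, a solution satisfying (\ref{class}) exists if and only if
$\widehat{v_\infty}=0$ on $\{\xi_1\xi_2=0\}$.
\end{thm}

\begin{rem}
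Data with $n=1$ do not belong to $X$. For data with $n=0$, such as a
Gaussian of arbitrarily small amplitude, the conclusion of \cite{S1} is
false by Theorem \ref{sharp}. We do not decide whether such data are
attained at a slower rate, nor whether uniqueness holds without any rate.
\end{rem}

Let us describe the proof. As in \cite{S1}, we write
\begin{equation}\label{v12}
v_1(t)=V(t)v_\infty,\qquad
v_2(t)=-\int_t^\infty V(t-s)\pt_+(v_1(s)^2)\,ds.
\end{equation}
The difference $w=v-v_1$ solves
\begin{equation}\label{eqw}
\cL w=2\pt_+(v_1w)+\pt_+(w^2)+\pt_+(v_1^2).
\end{equation}
By Kinoshita's bilinear estimate and scaling, $\pt_+(w^2)$ is a
perturbation when $w=o(t^{-1/3})$. We estimate $\pt_+(v_1^2)$ through the
null structure found in \cite{S1}, which we exploit by means of Fresnel
integrals.

The obstacle for large data is the linear term. The energy method allows
solutions of $\cL z=2\pt_+(v_1z)$ to grow by a factor
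$\Lambda^{C\|v_\infty\|_Y}$ between the times $\Lambda T$ and $T$, which is
too much unless $v_\infty$ is small. We replace this factor by
$\Lambda^{1/4}$. To do so we pass to the semiclassical measures of
G\'erard \cite{G} and Lions-Paul \cite{LP} as $T\to\infty$. Only two
interactions survive. In the first, the zero frequency acts on other modes
and receives nothing in return. The second is the resonance between the
frequencies $(k_1,k_2)$, $(k_1,0)$ and $(0,k_2)$. It preserves a quantity
$Q$, and a mode with given $Q$ is strongly coupled only during a bounded
range of $\log t$. Linearization around a large asymptotic profile has been
used for nonlinear Schr\"odinger equations by Kawamoto-Mizutani \cite{KM},
with a modified energy, and by Shen-Wu \cite{SW}.

We use the unitary Fourier transform, $D=-i\nabla$, and
\[
\ell(\xi)=\xi_1+\xi_2,\qquad\omega(\xi)=\xi_1^3+\xi_2^3,\qquad
c(\xi)=-\nabla\omega(\xi)=-3(\xi_1^2,\xi_2^2).
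\]
Then $V(t)=e^{it\omega(D)}$ and $|\omega(\xi)|\sim|\ell(\xi)||\xi|^2$. The
letter $\chi$ stands for a smooth even cutoff on $\R$ or $\R^2$, with
$0\le\chi\le1$ and $\chi=1$ near $0$. We fix $b\in(1/2,2/3)$ as in Lemma
\ref{lemK}. For $\Lambda\ge2$ and $T\ge3$, let $I_T=[T,\Lambda T]$ and
\begin{align*}
\|z\|_{Z_T}&=\|V(-T\tau)z(T\tau)\|_{H^b_\tau([1,\Lambda];L^2)},\\
\|F\|_{\cN_T}&=T\|V(-T\tau)F(T\tau)\|_{H^{b-1}_\tau([1,\Lambda];L^2)},
\end{align*}
where the norms on an interval are restriction norms. Note that
$\|F\|_{\cN_T}\lesssim T^{1/2}\|F\|_{L^2(I_T\times\R^2)}$. In
$L^p_{x_j}L^q$, the inner norm is taken over $(t,x_{3-j})\in I_T\times\R$.
Implicit constants may depend on $\Lambda$ and $v_\infty$, but not on $T$.

Sections 2 and 3 contain the linear and bilinear estimates. Section 4
treats the equation linearized around $v_1$. The two theorems are proved in
Sections 5 and 6.

\section{Linear Dispersive Estimates}

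\begin{lem}\label{lemL}
(i) For $f\in Y$, $t\ge1$ and $j=1,2$,
\begin{align}
\|\pt_x^\beta V(t)f\|_{L^\infty}&\lesssim t^{-1}\|f\|_Y,&&|\beta|\le3,
\label{decay}\\
\|\pt_x^\beta V(t)f\|_{L^2_{x_j}L^\infty}&\lesssim T^{-\frac12}\|f\|_Y,
&&|\beta|\le1.\label{max}
\end{align}
(ii) The set $Y_0$ of $f\in Y$ with
$\widehat f\in C_0^\infty(\{\xi_1\xi_2\ne0\})$ is dense in $Y$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemL}]
(i) For $\varphi\in C_0^\infty(-4,4)$ and $t\ge1$, put
\[
A_\varphi(t,y)=\int_\R e^{iy\xi+it\xi^3}|\xi|^{\frac12}\varphi(\xi)\,d\xi.
\]
The bound for the half derivative of the Airy function \cite{KPV} gives
$|A_\varphi|\lesssim t^{-1/2}$. One integration by parts gives
$|A_\varphi|\lesssim|y|^{-1}$ for $|y|\ge100t$. Hence
$|A_\varphi|\lesssim t^{-1/2}\langle y/t\rangle^{-1}$. If $\varphi=0$ on
$[-1/8,1/8]$, it also gives $|A_\varphi|\lesssim t^{-1}$ for $|y|\le t/64$.

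Write $\pt_x^\beta V(t)f=\sum_NK_N(t)*G$, where $N=1,2,4,\dots$ labels an
inhomogeneous Littlewood-Paley decomposition. The symbol of $K_N$ is
$N^{|\beta|-3}e^{it\omega}|\xi_1\xi_2|^{1/2}p_N(\xi/N)$ with $p_N$ bounded
in $C_0^\infty$. A partition of unity and Fourier series express $p_N$ as a
rapidly convergent sum of products $\varphi_1\otimes\varphi_2$, where one
factor vanishes on $[-1/8,1/8]$ if $N\ge2$. Each product contributes
$N^{|\beta|}\prod_jA_{\varphi_j}(N^3t,Nx_j)$. Therefore
\[
|K_N(t,x)|\lesssim N^{|\beta|-3}t^{-1}\langle x/(N^2t)\rangle^{-1},
\]
with an additional factor $N^{-3/2}$ when $|x|\le N^2t/64$. It follows that
$\sum_N|K_N|\lesssim t^{-1}$ for $|\beta|\le3$, and that
$\|K_N\|_{L^2_{x_j}L^\infty}\lesssim N^{|\beta|-2}T^{-1/2}$. Minkowski's
inequality yields (\ref{decay}) and (\ref{max}).

(ii) By (\ref{Y}), $\int G\,dx_j=0$ almost everywhere, so
$\|\chi(D_j/\nu)G\|_{L^1}\to0$ as $\nu\to0$. Thus
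$\chi(\nu D)\prod_j(1-\chi(D_j/\nu))G\to G$ in $L^1$. For fixed $\nu$, we
replace $G$ in this expression by a nearby Schwartz function.
\end{proof}

\begin{lem}\label{lemZ}
For $j=1,2$ and any interval $I\subset I_T$,
\begin{gather}
\|z\|_{L^\infty(I_T;L^2)}+\|\pt_{x_j}z\|_{L^\infty_{x_j}L^2}
\lesssim\|z\|_{Z_T}\lesssim\|z(\Lambda T)\|_{L^2}+\|\cL z\|_{\cN_T},
\label{smooth}\\
\Big\|\int_IV(-t)\pt_{x_j}F(t)\,dt\Big\|_{L^2}\lesssim\|F\|_{L^1_{x_j}L^2}.
\label{dual}
\end{gather}
If $f\in Y$ and $|\beta|,|\beta'|\le1$, then
\begin{equation}\label{prod}
T^{\frac12}\|(\pt_x^\beta V(t)f)\,\pt_x^{\beta'}z\|_{L^2(I_T\times\R^2)}
\lesssim\|f\|_Y\|z\|_{Z_T}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemZ}]
The smoothing effect for the Airy equation \cite{KPV} and unitarity in the
other variable give
$\|\pt_{x_j}V(t)g\|_{L^\infty_{x_j}L^2}\lesssim\|g\|_{L^2}$. Its dual is
(\ref{dual}). Since $b>1/2$, we can write
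$z=\int e^{i\lambda t/T}V(t)g_\lambda\,d\lambda$ with
$\int\|g_\lambda\|_{L^2}d\lambda\lesssim\|z\|_{Z_T}$. This proves the first
inequality in (\ref{smooth}). The second is the usual Duhamel estimate, see
\cite[Lemma 2.1]{GTV}. Finally, (\ref{prod}) follows from (\ref{smooth})
together with (\ref{decay}) if $\beta'=0$, and with (\ref{max}) if
$|\beta'|=1$.
\end{proof}

\section{Bilinear Dispersive Estimates}

We begin with a known result. Let
$\|u\|_{X^{0,s}}=\|V(-t)u(t)\|_{H^s_t(\R;L^2)}$.

\begin{lem}\label{lemK}
There exist $b\in(1/2,2/3)$ and $\varepsilon>0$ such that
\[
\|\pt_+(uz)\|_{X^{0,b-1+\varepsilon}}\lesssim\|u\|_{X^{0,b}}\|z\|_{X^{0,b}}.
\]
For real $L^2$ data, (\ref{ZK}) has a unique solution in $C(\R;L^2)$ which
lies in $X^{0,b}$ locally in time, and $H^m$ regularity persists. Moreover,
\begin{equation}\label{bil}
\|\pt_+(uz)\|_{\cN_T}\lesssim T^{\frac13}\|u\|_{Z_T}\|z\|_{Z_T}.
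\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemK}]
The first estimate is \cite[Theorem 3.1]{K}, where $b$ is taken slightly
above $1/2$; it is recorded in this form in \cite[Lemma 2.1]{SWZ}. The
statements on the Cauchy problem are its standard consequences. To get
(\ref{bil}), apply it to $\widetilde u(\tau,x)=T^{2/3}u(T\tau,T^{1/3}x)$ and
$\widetilde z$. On $[1,\Lambda]$ we have
$\|\widetilde u\|_{X^{0,b}}=T^{1/3}\|u\|_{Z_T}$ and
$\|\pt_+(\widetilde u\widetilde z)\|_{X^{0,b-1}}=T^{1/3}\|\pt_+(uz)\|_{\cN_T}$.
\end{proof}

For two free waves we use the identity
\begin{gather}
\mathcal F\big[V(-t)\pt_+(V(t)f\,V(t)g)\big](\xi)
=\frac{i\ell(\xi)}{2\pi}e^{-\frac{3i}4t\omega(\xi)}J_{f,g}(t,\xi),\label{id}\\
J_{f,g}(t,\xi):=\int_{\R^2}e^{3it(\xi_1\zeta_1^2+\xi_2\zeta_2^2)}
\widehat f\Big(\frac\xi2-\zeta\Big)\widehat g\Big(\frac\xi2+\zeta\Big)d\zeta.
\nonumber
\end{gather}

\begin{lem}\label{lemY}
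There exists $\kappa>0$, depending only on $b$, such that
\[
\|\pt_+(v_1^2)\|_{\cN_T}\lesssim T^{-\frac13-\kappa}\|v_\infty\|_Y^2.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemY}]
By (\ref{bil}) we may assume that $T$ is large. Put $\theta=1-b\in(1/3,1/2)$
and $\nu=T^{-1/100}$. Let
$\widehat h=|\xi_1\xi_2|^{1/2}\langle\xi\rangle^{-3}$ and $h_y=h(\cdot-y)$.
For $E\subset\R^2$ we write
\[
N_E(f,g)=\|1_E(D)\pt_+(V(t)f\,V(t)g)\|_{\cN_T}.
\]
By Minkowski's inequality it suffices to bound $N_{\R^2}(h_y,h_z)$
uniformly in $y,z\in\R^2$. The dyadic piece of $h$ with $|\xi_j|\sim N_j$
has $L^1$ norm $O((N_1N_2)^{1/2}\langle N_1+N_2\rangle^{-3})$. Hence
$h\in L^1$, and the sum $h^\sharp$ of the pieces with
$\nu\le N_1,N_2\le\nu^{-1}$ satisfies
$\|h-h^\sharp\|_{L^1}\lesssim\nu^{1/2}$.

Since $|\widehat h|\lesssim\langle\xi\rangle^{-2}$, we have
$|J_{h_y,h_z}|\lesssim\langle\xi\rangle^{-2}\log(2+|\xi|)$. So the region
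$\min_j|\xi_j|<T^{-4}$ contributes $O(T^{-1})$. From now on all sets $E$
are contained in its complement $E_*$.

For $f,g\in L^1\cap L^2$ and $\xi\in E_*$, Fresnel's formula gives
\[
J_{f,g}=\frac{C(\xi)}{t|\xi_1\xi_2|^{\frac12}}\iint f(x)g(x')
\exp\Big(-\frac i2\xi\cdot(x+x')-\frac i{12t}\sum_j\frac{(x_j-x_j')^2}{\xi_j}\Big)
dx\,dx',
\]
where $|C(\xi)|$ is constant. For real $A,B$ and $M=1+|A|+|B|$,
\[
\|\tau^{-1}e^{-i(A\tau+B/\tau)}\|_{H^{-\theta}([1,\Lambda])}\lesssim M^{-\theta}.
\]
Indeed, after a cutoff to $(1/2,2\Lambda)$, the Fourier transform is
$O(M^{-1/2})$ on $[-M/4,M/4]$ by van der Corput's lemma. Here we use the
second derivative of the phase if $|B|\ge M/100$, and the first one
otherwise. Outside that interval we use Plancherel's theorem. Consequently
\begin{gather}
N_E(f,g)\lesssim\iint|f(x)g(x')|\,\Gamma_E(x-x')\,dx\,dx',\label{NE}\\
\Gamma_E(a)^2:=\int_E\frac{\ell(\xi)^2}{|\xi_1\xi_2|}
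\Big(1+T|\omega(\xi)|+\frac1T\Big|\frac{a_1^2}{\xi_1}+\frac{a_2^2}{\xi_2}\Big|
\Big)^{-2\theta}d\xi.\nonumber
\end{gather}
As $|\omega|\sim|\ell||\xi|^2$, the annulus $|\xi|\sim r$ contributes at most
$Cr^2\langle Tr^3\rangle^{-2\theta}\log(2+T^4r)$ to $\Gamma_E^2$. Put
$r_0=\nu^{-1}T^{-1/3}$ and $E_0=E_*\cap\{\nu T^{-1/3}\le|\xi|\le r_0\}$.
Summing over dyadic $r$, we get
\[
\Gamma_{E_*\setminus E_0}\lesssim\nu^{3\theta-1}T^{-\frac13}(\log T)^{\frac12},
\qquad\Gamma_{E_0}\lesssim T^{-\frac13}(\log T)^{\frac12}.
\]
The first bound disposes of $E_*\setminus E_0$. The second allows us to
replace $h$ by $h^\sharp$ on $E_0$, with an error
$O(\nu^{1/2}T^{-1/3}(\log T)^{1/2})$. It remains to estimate
$N_{E_0}(h^\sharp_y,h^\sharp_z)$.

Suppose that $|y-z|\ge T^{1/2}$. The $L^1$ norm of $h^\sharp$ on
$\{|x|\ge T^{1/2}/4\}$ is $O(T^{-1})$, so in (\ref{NE}) we need only
consider $|a|\ge T^{1/2}/2$, say $|a_1|\ge T^{1/2}/4$. For fixed $\xi_2$ we
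substitute $s=a_1^2/(T\xi_1)$. Then $|s|\gtrsim r_0^{-1}$ and
$d\xi_1/|\xi_1|=ds/|s|$. Since $2\theta<1$,
\[
\sup_{s'\in\R}\int_{|s|\gtrsim1/r_0}\langle s+s'\rangle^{-2\theta}\frac{ds}{|s|}
\lesssim r_0^{2\theta}.
\]
Hence $\Gamma_{E_0}(a)\lesssim r_0^{1+\theta}(\log T)^{1/2}\lesssim T^{-2/5}$.

Suppose that $|y-z|<T^{1/2}$. For $\xi\in E_0$, choose $j$ with
$|\xi_j|\ge|\xi|/2$. On the support of the integrand of
$J_{h^\sharp_y,h^\sharp_z}$ we have $|\zeta_j|\gtrsim\nu$. Thus the
$\zeta_j$ derivative of the phase satisfies
\[
|6t\xi_j\zeta_j+y_j-z_j|\sim T|\xi_j\zeta_j|\gtrsim T^{\frac23}\nu^2.
\]
Each integration by parts gains $T^{-2/3}\nu^{-3}$, so
$J_{h^\sharp_y,h^\sharp_z}=O(T^{-10})$ on $I_T\times E_0$. This proves the
lemma.
\end{proof}

For smoother data we estimate $v_2$ itself. Segata \cite[Lemma 3.3]{S1}
proved, with no smallness assumption, that
\begin{equation}\label{seg}
\|v_2(t)\|_{H^3}\lesssim t^{-1}\|v_\infty\|_X^2.
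\end{equation}
We use this only for (\ref{rateX}). For $v_\infty\in\cS$ we put
$J=J_{v_\infty,v_\infty}$ and
\[
\Delta_T(\xi)=\ell(\xi)\int_T^{2T}e^{-\frac{3i}4t\omega(\xi)}J(t,\xi)\,dt.
\]

\begin{lem}\label{lemS}
Let $v_\infty$ and $n$ be as in Theorem \ref{sharp}.

\noindent
(i) If $n\ge1$, then $\|v_2(t)\|_{H^m}\lesssim\rho_n(t)$ and
$\|v_2(t)\|_{L^\infty}\lesssim t^{-1}$ for all $m$ and $t\ge3$.

\noindent
(ii) For small fixed $\delta>0$ and large $T$ we have
$\|\Delta_T\|_{L^2(E_T)}\gtrsim\rho_n(T)$, where, after possibly exchanging
$\xi_1$ and $\xi_2$,
\[
E_T=[-\delta/T,\delta/T]_{\xi_2}\times
\begin{cases}
[\delta T^{-1/3},2\delta T^{-1/3}]_{\xi_1},&n=0,\\
[T^{-1/4},T^{-1/5}]_{\xi_1},&n=1,\\
[-\delta/T,\delta/T]_{\xi_1},&n=2.
\end{cases}
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemS}]
Write $\widehat{v_\infty}=(\xi_1\xi_2)^n\psi$ with $\psi\in\cS$. The
amplitude of $J$ is
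\[
\psi(\xi/2-\zeta)\psi(\xi/2+\zeta)\prod_j(\xi_j^2/4-\zeta_j^2)^n.
\]
It is a sum of Schwartz functions of $(\xi,\zeta)$ multiplied by
$\prod_j\xi_j^{2(n-l_j)}\zeta_j^{2l_j}$, $0\le l_j\le n$. Applying $t\pt_t$
to $J$ replaces an amplitude $F$ by $-\frac12\nabla_\zeta\cdot(\zeta F)$,
which has the same form. By stationary phase,
$\int_\R e^{i\lambda s^2}s^{2l}\varphi(s)ds=O(\langle\lambda\rangle^{-l-1/2})$,
with a constant bounded by a Schwartz seminorm of $\varphi$. Using this in
each variable, we obtain for all $l$ and $M$
\begin{equation}\label{Jb}
|(t\pt_t)^lJ|\lesssim\langle\xi\rangle^{-M}p_n(t,\xi_1)p_n(t,\xi_2),\qquad
p_n(t,s):=\frac{(s^2+\langle ts\rangle^{-1})^n}{\langle ts\rangle^{1/2}}.
\end{equation}

(i) Let $|\xi_2|\le|\xi_1|$, the other case being symmetric. We estimate
$\Delta_T$ either directly or after one integration by parts in $t$. This
multiplies the bound (\ref{Jb}) by
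\[
|\ell|\min(T,|\omega|^{-1})\lesssim\min(T|\xi_1|,\xi_1^{-2})
\lesssim(\xi_1^2+\langle T\xi_1\rangle^{-1})^{-1}.
\]
Hence $|\Delta_T|\lesssim\langle\xi\rangle^{-M}p_{n-1}(T,\xi_1)p_n(T,\xi_2)$.
For $l=0,1,2$, the $L^1$ and $L^2$ norms of $\langle s\rangle^{-6}p_l(T,s)$
are $O(T^{-1/2})$, except that the $L^2$ norm for $l=0$ is
$O(T^{-1/2}(\log T)^{1/2})$. Thus $\|\Delta_T\|_{L^1}\lesssim T^{-1}$ and
$\|\langle\xi\rangle^m\Delta_T\|_{L^2}\lesssim\rho_n(T)$. In view of
(\ref{id}), summation over $T=2^jt$, $j\ge0$, proves (i).

(ii) If $n=2$, then
$e^{-3it\omega/4}J=\|v_\infty\|_{L^2}^2+O(\delta)$ on $[T,2T]\times E_T$,
because $v_\infty$ is real. So $|\Delta_T|\gtrsim T|\ell(\xi)|$, which
suffices.

If $n\le1$, then $\psi$ does not vanish identically on both axes, say
$\psi(0,\cdot)\not\equiv0$. Stationary phase in $\zeta_1$ and
$\psi(-\xi)=\overline{\psi(\xi)}$ give, on $[T,2T]\times E_T$,
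\[
J=\Big(\frac{i\pi}{3t\xi_1}\Big)^{\frac12}\Big(-\frac{\xi_1^2}4\Big)^n
\Big(\int_\R s^{2n}|\psi(0,s)|^2ds+O(\delta)+o(1)\Big).
\]
We used here that $(T\xi_1)^{-1}=o(\xi_1^{2n})$ on $E_T$. For $n=0$ we have
$t\omega=O(\delta^3)$. Hence
$|\Delta_T|\gtrsim(T\xi_1)^{1/2}\sim T^{1/3}$, while $|E_T|\sim T^{-4/3}$.
For $n=1$ we have $T\omega\gtrsim T^{1/4}$. Two integrations by parts in $t$
and (\ref{Jb}) yield
\[
|\Delta_T|\gtrsim\xi_1^{-2}\Big(|J(T,\xi)|-|J(2T,\xi)|
-C(T\omega)^{-1}\xi_1^2(T\xi_1)^{-\frac12}\Big)\gtrsim(T\xi_1)^{-\frac12}.
\]
The $L^2(E_T)$ norm of the last function is comparable to $\rho_1(T)$.
\end{proof}

\section{Estimates for the Linearized Equation}

In this section $v_\infty\in Y$ has arbitrary size, and we study
\begin{equation}\label{lin}
\cL z=2\pt_+(v_1z)+F.
\end{equation}

\begin{lem}\label{lemloc}
For given $z(\Lambda T)\in L^2$ and $F\in\cN_T$, equation (\ref{lin}) has a
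unique solution $z\in Z_T$, and
$\|z\|_{Z_T}\lesssim\|z(\Lambda T)\|_{L^2}+\|F\|_{\cN_T}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemloc}]
On a $\tau$-interval of length $\delta\le1$, integration maps $L^2$ to $H^b$
with norm $O(\delta^{1-b})$, see \cite[Lemma 2.1]{GTV}. By (\ref{prod}), the
Duhamel map is therefore a contraction on such intervals, for a $\delta$
independent of $T$. We cover $[1,\Lambda]$ by finitely many overlapping
intervals of this length.
\end{proof}

The key estimate of the paper is the following.

\begin{lem}\label{key}
There exist $\Lambda\ge2$ and $T_*\ge3$, depending on $v_\infty$, such that
for $T\ge T_*$ every solution $z\in Z_T$ of (\ref{lin}) with $F=0$ satisfies
\[
\|z(T)\|_{L^2}\le\Lambda^{\frac14}\|z(\Lambda T)\|_{L^2}.
\]
\end{lem}

To prove it, we first classify the resonances which last for a positive
length of time. Let $\sigma\in\{\pm1\}^2$, $\tau>0$ and
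$(y,\eta)\in\R^2\times\R^2$. When $y/\tau+c(\eta)\in(-\infty,0)^2$, we define
$k=k(\sigma,\tau,y,\eta)$ by
\[
c(k)=y/\tau+c(\eta),\qquad\operatorname{sgn}k_j=\sigma_j.
\]
This is a frequency of $v_1$ met at time $T\tau$ by a packet of frequency
$\eta$ issued from $Ty$. We put
\begin{gather*}
\Omega=\omega(k+\eta)-\omega(k)-\omega(\eta)
=3\sum_j(\eta_jk_j^2+\eta_j^2k_j),\\
\cR_{\sigma,\tau}=\big\{(y,\eta)\ ;\ k\text{ is defined and }
\eta\in\{0,(-k_1,0),(0,-k_2)\}\big\}.
\end{gather*}

\begin{lem}\label{res}
Fix $\sigma$ and $(y,\eta)$. There are at most countably many $\tau$ for
which $k$ is defined, $\Omega=0$, $\ell(k+\eta)\ne0$ and
$(y,\eta)\notin\cR_{\sigma,\tau}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{res}]
With $s=1/\tau$ and $p_j=-y_j/3$, we have $k_j^2=\eta_j^2+p_js$. Hence
$\Omega$ is real analytic in $s$ on the open interval where $k$ is defined,
and we may assume that $\Omega\equiv0$ there. Differentiating twice, we get
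\[
\eta_1^2p_1^2k_1^{-3}+\eta_2^2p_2^2k_2^{-3}\equiv0.
\]

Suppose first that $\eta_1p_1=\eta_2p_2=0$. Then $\eta_j\in\{0,k_j,-k_j\}$
for each $j$. The $j$-th term of $\Omega$ equals $6k_j^3\ne0$ if
$\eta_j=k_j$, and vanishes otherwise. So either $\eta=k$ and $\ell(k)=0$, or
$\eta=-k$, or $(y,\eta)\in\cR_{\sigma,\tau}$. In the first two cases
$\ell(k+\eta)=0$.

Otherwise both $\eta_jp_j$ are nonzero, and $k_2\equiv-\lambda k_1$ with
$\lambda^3=\eta_2^2p_2^2/(\eta_1^2p_1^2)$. Comparing the affine functions
$k_j^2$, we find $\eta_2^2=\lambda^2\eta_1^2$ and $p_2=\lambda^2p_1$. Hence
$\lambda^3=\lambda^6$, that is, $\lambda=1$. Then $\ell(k)=0$ and
$0=\Omega=3k_1^2\ell(\eta)$, so again $\ell(k+\eta)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $\Lambda$. Consider a sequence $T\to\infty$ and solutions $z_T\in Z_T$
with $\|z_T(\Lambda T)\|_{L^2}=1$. We shall prove that, along a subsequence,
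\begin{equation}\label{goal}
\limsup\|z_T(T)\|_{L^2}\le1+C_0\Lambda^{\frac18}\log\Lambda,
\end{equation}
where $C_0$ does not depend on $\Lambda$. For large $\Lambda$ the right hand
side is less than $\Lambda^{1/4}$, and the lemma follows by contradiction.

\smallskip\noindent
\emph{Step 1: semiclassical measures.}
Put $f_T(\tau)=V(-T\tau)z_T(T\tau)$. By Lemma \ref{lemloc} and
(\ref{prod}), $f_T$ is bounded in $H^1([1,\Lambda];L^2)$. Thus
\begin{equation}\label{hol}
\|f_T(\tau)-f_T(\tau')\|_{L^2}\lesssim|\tau-\tau'|^{\frac12}.
\end{equation}
For $a\in C_0^\infty(\R^4)$ let $\Op(a)=a(x/T,D)$. After a dilation this is
the semiclassical quantization with parameter $1/T$. We use the following
facts, see \cite{Z}. First, $\|\Op(a)\|\le C\sup|a|+o(1)$. Next, up to
$o(1)$ in operator norm, products and adjoints of operators correspond to
products and conjugates of symbols, and for real smooth $\Psi$,
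\begin{equation}\label{egorov}
\begin{split}
V(-T\tau)\Op(a)V(T\tau)&=\Op\big(a(y+\tau c(\eta),\eta)\big)+o(1),\\
e^{-iT\Psi(x/T)}\Op(a)e^{iT\Psi(x/T)}&=\Op\big(a(y,\eta+\nabla\Psi(y))\big)+o(1).
\end{split}
\end{equation}
Finally, every bounded sequence in $L^2$ has a subsequence with a
semiclassical measure. By a diagonal argument and (\ref{hol}), there are a
subsequence and finite positive measures $\mu_\tau$ on $\R^4$ such that
\[
\|\Op(a)f_T(\tau)\|_{L^2}\to\|a\|_{L^2(\mu_\tau)}
\qquad\text{for all }a\in C_0^\infty,\ \tau\in[1,\Lambda].
\]
We have $\mu_\Lambda(\R^4)\le1$. By (\ref{hol}), $\mu_\tau$ is continuous in
$\tau$ in total variation. Hence every $\mu_\tau$ is absolutely continuous
with respect to the single measure $\mu=\int_1^\Lambda\mu_\tau\,d\tau$.
Lemma \ref{res} and Fubini's theorem for $d\tau\otimes\mu$ now show that
\begin{equation}\label{null}
\mu_\tau\big(\{\Omega=0,\ \ell(k+\eta)\ne0\}\setminus\cR_{\sigma,\tau}\big)=0
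\qquad\text{for a.e. }\tau.
\end{equation}

\smallskip\noindent
\emph{Step 2: an inequality for the measures.}
Let $g(k)=|k||k_1k_2|^{-1/2}|\widehat{v_\infty}(k)|$ and
\[
\Phi(y,\eta)=\Phi_{\sigma,\tau}(y,\eta)
=\big(\tau c(k)-\tau c(\eta+k),\ \eta+k\big).
\]
We claim that for $\tau_1\in[1,\Lambda]$, and for $a\in C_0^\infty$ or
$a\equiv1$,
\begin{equation}\label{ineq}
\begin{split}
&\limsup\big\|\Op(a)\big(f_T(\Lambda)-f_T(\tau_1)\big)\big\|_{L^2}\\
&\qquad\le\mathcal I(a):=\sum_\sigma\int_{\tau_1}^\Lambda
\Big(\int_{\cR_{\sigma,\tau}}|a\circ\Phi|^2g(k)^2d\mu_\tau\Big)^{\frac12}
\frac{d\tau}\tau.
\end{split}
\end{equation}
We start from
\[
f_T(\Lambda)-f_T(\tau_1)=2\int_{T\tau_1}^{T\Lambda}V(-t)\pt_+(v_1z_T)\,dt.
\]
By (\ref{prod}), replacing $v_1$ by $V(t)\phi$ with $\phi\in Y_0$ costs
$O(\|v_\infty-\phi\|_Y)$ in $L^2$. Replacing next $z_T$ by $\chi(D/R)z_T$
costs $O_\phi(R^{-1})$. To see this, put $z^\flat=(1-\chi(D/R))z_T$, and
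note that $|V(t)\phi|\lesssim_\phi T^{-1}\langle x/T\rangle^{-2}$ on $I_T$.
By (\ref{dual}) and (\ref{smooth}), the error is at most a constant times
\[
T^{-\frac12}\|\langle x/T\rangle^{-1}z^\flat\|_{L^2(I_T\times\R^2)}
\lesssim\sum_j\|\pt_{x_j}(\pt_{x_j}\Delta^{-1}z^\flat)\|_{L^\infty_{x_j}L^2}
\lesssim R^{-1}.
\]

Now fix $\phi$ and $R$. By stationary phase, uniformly in $x$,
\[
V(t)\phi=t^{-1}\sum_\sigma B_\sigma(x/t)e^{it\Psi_\sigma(x/t)}+O(t^{-2}).
\]
Here $B_\sigma\in C_0^\infty((-\infty,0)^2)$, and at $u=c(k)$ with
$\operatorname{sgn}k_j=\sigma_j$,
\[
|B_\sigma(u)|=\tfrac16|k_1k_2|^{-\frac12}|\widehat\phi(k)|,\qquad
\Psi_\sigma(u)=u\cdot k+\omega(k).
\]
In particular, the $x$ gradient of $t\Psi_\sigma(x/t)$ is $k$ and its $t$
derivative is $\omega(k)$. We extend $\Psi_\sigma$ from a neighborhood of
$\operatorname{supp}B_\sigma$ to a real function in $C_0^\infty(\R^2)$. Take
$\chi_1\in C_0^\infty$ equal to $1$ on
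$\operatorname{supp}\widehat\phi+\operatorname{supp}\chi(\cdot/R)$. We may
replace $\pt_+$ by the bounded operator $i(\ell\chi_1)(D)$, so the remainder
$O(t^{-2})$ contributes $o(1)$. We are left with
$2i\sum_\sigma\int_{\tau_1}^\Lambda A_\sigma(\tau)f_T(\tau)d\tau$, where,
with $t=T\tau$,
\[
A_\sigma(\tau)=\tau^{-1}V(-t)(\ell\chi_1)(D)B_\sigma(x/t)
e^{it\Psi_\sigma(x/t)}\chi(D/R)V(t).
\]
These operators are uniformly bounded. By (\ref{hol}), for fixed $M>0$ we
may replace $A_\sigma(\tau)$ in the integral by
$M^{-1}\int_0^MA_\sigma(\tau+s/T)ds$, with an error $o(1)$.

Consider the unitary operator $U=V(-t)e^{it\Psi_\sigma(x/t)}V(t)$. The shift
from $t$ to $t+s$ produces the factors $e^{-is\omega(k+\eta)}$,
$e^{is\omega(k)}$ and $e^{is\omega(\eta)}$ in the symbol. Thus
(\ref{egorov}) gives
\begin{gather*}
\Op(a)A_\sigma(\tau+s/T)=U\,\Op\big((a\circ\Phi)\,q\,e^{-is\Omega}\big)+o(1),\\
q:=\tau^{-1}\ell(k+\eta)B_\sigma(c(k))\chi(\eta/R)\in C_0^\infty(\R^4).
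\end{gather*}
By dominated convergence,
\begin{align*}
&\limsup\Big\|\Op(a)\int_{\tau_1}^\Lambda A_\sigma f_T\,d\tau\Big\|_{L^2}\\
&\qquad\le\int_{\tau_1}^\Lambda\Big\|(a\circ\Phi)\,q\,\frac1M\int_0^Me^{-is\Omega}ds
\Big\|_{L^2(\mu_\tau)}d\tau.
\end{align*}
As $M\to\infty$, the average converges boundedly to the indicator function
of $\{\Omega=0\}$. Since $q$ contains the factor $\ell(k+\eta)$,
(\ref{null}) allows us to restrict to $\cR_{\sigma,\tau}$. On that set
$|\ell(k+\eta)|\le2|k|$, and so
\[
2\tau|q|\le|k||k_1k_2|^{-\frac12}|\widehat\phi(k)|\le g(k)+\|v_\infty-\phi\|_Y.
\]
Letting $R\to\infty$ and then $\phi\to v_\infty$ in $Y$, we obtain
(\ref{ineq}).

In particular,
\begin{equation}\label{borel}
\|a\|_{L^2(\mu_{\tau_1})}\le\|a\|_{L^2(\mu_\Lambda)}+\mathcal I(a).
\end{equation}
This extends to all bounded Borel functions $a$. Indeed, both sides are
continuous in $L^2$ of the finite measure
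$\mu_{\tau_1}+\mu_\Lambda+\sum_\sigma\int\Phi_*(1_{\cR_{\sigma,\tau}}\mu_\tau)d\tau$,
where $C_0^\infty$ is dense.

\smallskip\noindent
\emph{Step 3: the invariant.}
Define
\[
Q(y,\eta)=-\tfrac13(y_1\eta_2^2+y_2\eta_1^2),\qquad P_0=\{\eta=0\},
\]
and $P_r=\{\eta_1\eta_2=0,\ r\le Q<2r\}$ for $r\in2^{\mathbb Z}$. These sets
are pairwise disjoint. Let $(y,\eta)\in\cR_{\sigma,\tau}$. If $\eta=0$, then
$\Phi(y,\eta)=(0,k)$ lies in none of them. If $\eta=(-k_1,0)$, then
\[
(y,\eta)=\big((0,-3\tau k_2^2),(-k_1,0)\big),\qquad
\Phi(y,\eta)=\big((-3\tau k_1^2,0),(0,k_2)\big),
\]
and $Q=\tau k_1^2k_2^2$ at both points. The case $\eta=(0,-k_2)$ is
symmetric.

Therefore $\mathcal I(1_{P_0})=0$, and (\ref{borel}) gives
$\mu_{\tau_1}(P_0)\le\mu_\Lambda(P_0)$. With
$\gamma(s)=\sup\{g(k);\ s\le k_1^2k_2^2\le2s\}$, it also gives
\[
\mu_{\tau_1}(P_r)^{\frac12}\le\mu_\Lambda(P_r)^{\frac12}
+4\int_{\tau_1}^\Lambda\gamma(r/\tau)\mu_\tau(P_r)^{\frac12}\frac{d\tau}\tau.
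\]
The function $g=|k|\langle k\rangle^{-3}|\widehat G|$ is continuous, and it
vanishes on the axes and at infinity. So $\gamma$ is bounded, and
$\gamma\le1/32$ outside a compact subset of $(0,\infty)$. Hence
\[
4\int_1^\Lambda\gamma(r/\tau)\frac{d\tau}\tau\le C_1+\frac18\log\Lambda
\]
with $C_1\ge0$ independent of $r$ and $\Lambda$. By Gronwall's inequality,
$\mu_\tau(P_r)\le e^{2C_1}\Lambda^{1/4}\mu_\Lambda(P_r)$. Since
$\cR_{\sigma,\tau}\subset P_0\cup\bigcup_rP_r$, summation yields
$\mu_\tau(\cR_{\sigma,\tau})\le e^{2C_1}\Lambda^{1/4}$. Now (\ref{ineq})
with $a\equiv1$ and $\tau_1=1$ proves (\ref{goal}), with
$C_0=4e^{C_1}\sup g$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We fix $\Lambda$ and $T_*$ as in Lemma \ref{key}. Let $T\ge T_*$ and
$T_j=\Lambda^jT$. Let $\rho>0$ be a function such that $t^{1/3}\rho(t)$ is
nonincreasing for $t\ge3$. For an integer $m\ge0$, let $Z^m_\rho$ be the
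space of $z\in C([T,\infty);H^m)$ with
\[
\|z\|_{Z^m_\rho}=\sup_{j\ge0}\rho(T_j)^{-1}\sum_{|\beta|\le m}
\|\pt_x^\beta z\|_{Z_{T_j}}<\infty.
\]
We define $\|F\|_{\cN^m_\rho}$ in the same way from the norms $\cN_{T_j}$.
Equations are understood on each $I_{T_j}$.

\begin{lem}\label{lemglob}
Assume that $\|\pt_x^\beta v_1(t)\|_{L^\infty}\lesssim t^{-1}$ for
$|\beta|\le m+1$. If $\|F\|_{\cN^m_\rho}<\infty$, then (\ref{lin}) has a
unique solution $z\in Z^m_\rho$, and
$\|z\|_{Z^m_\rho}\lesssim\|F\|_{\cN^m_\rho}$.
\end{lem}

By (\ref{decay}), the assumption always holds for $m\le2$.

\begin{proof}[Proof of Lemma \ref{lemglob}]
Let $m=0$. By Lemmas \ref{lemloc} and \ref{key}, solving (\ref{lin})
amounts to solving $z(T_j)=U_jz(T_{j+1})+r_j$, where
\[
\|U_j\|_{L^2\to L^2}\le\Lambda^{\frac14},\qquad
\|r_j\|_{L^2}\lesssim\rho(T_j)\|F\|_{\cN^0_\rho}.
\]
Since $\rho(T_{j+1})\le\Lambda^{-1/3}\rho(T_j)$, this recursion has exactly
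one solution of size $O(\rho(T_j))$, namely
$z(T_j)=\sum_{i\ge j}U_j\cdots U_{i-1}r_i$. Lemma \ref{lemloc} gives the
estimate.

For $m\ge1$ we use induction. If $|\beta|=m$, then $\pt_x^\beta z$ solves
(\ref{lin}) with a source made of $\pt_x^\beta F$ and of terms
$\pt_x^{\beta'}v_1\,\pt_x^{\beta''}z$, where $|\beta'|+|\beta''|=m+1$ and
$|\beta'|\ge1$. Their $\cN^0_\rho$ norms are $O(\|z\|_{Z^{m-1}_\rho})$. This
follows from (\ref{prod}) if $|\beta'|=1$, and from the assumption if
$|\beta'|\ge2$. The same bounds hold uniformly when one derivative in
$\pt_x^\beta$ is replaced by a difference quotient. We apply the case $m=0$
to these quotients and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Take $\rho(t)=t^{-1/3-\kappa}$. Let $\mathcal Tw$ be the
solution in $Z^0_\rho$ of (\ref{lin}) with $F=\pt_+(w^2+v_1^2)$. By Lemmas
\ref{lemY} and \ref{lemglob} and (\ref{bil}), in the norm of $Z^0_\rho$,
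\[
\|\mathcal Tw\|\le C+CT^{-\kappa}\|w\|^2,\qquad
\|\mathcal Tw-\mathcal Tw'\|\le CT^{-\kappa}(\|w\|+\|w'\|)\|w-w'\|.
\]
For large $T$, the map $\mathcal T$ is a contraction on the real valued
functions with $\|w\|\le2C$. Its fixed point solves (\ref{eqw}). Hence
$v=v_1+w$ solves (\ref{ZK}) on $[T,\infty)$ with the stated rate, and it
extends to a global solution by Lemma \ref{lemK}.

\smallskip\noindent
\emph{Uniqueness.} Let $v'=v_1+w'$ be a global solution satisfying
(\ref{class}). For large $T$, we solve (\ref{eqw}) on $I_T$ with the value
$w'(\Lambda T)$ at $t=\Lambda T$, by contraction. Lemmas \ref{lemY} and
\ref{lemloc} and (\ref{bil}) give a solution whose $Z_T$ norm is
\[
O\big(\|w'(\Lambda T)\|_{L^2}+T^{-\frac13-\kappa}\big)=o(T^{-\frac13}).
\]
It coincides with $w'$ by uniqueness for the Cauchy problem. Hence, for
$\rho(t)=t^{-1/3}$, the $Z^0_\rho$ norms of $w$ and $w'$ tend to zero as
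$T\to\infty$. The difference $z=w-w'$ solves (\ref{lin}) with
$F=\pt_+((w+w')z)$. Lemma \ref{lemglob} and (\ref{bil}) give
$\|z\|_{Z^0_\rho}\le o(1)\|z\|_{Z^0_\rho}$. Thus $v=v'$ for large times, and
so for all times.

\smallskip\noindent
\emph{Faster convergence.} Let $\rho$ be $\rho_1$ or $\rho_2$. Assume that
$v_\infty\in Y\cap H^m$ and
\begin{equation}\label{hyp}
\sum_{|\beta|\le m+1}\|\pt_x^\beta v_1(t)\|_{L^\infty}+\|v_2(t)\|_{L^\infty}
\lesssim t^{-1},\qquad\|v_2(t)\|_{H^{m+1}}\lesssim\rho(t).
\end{equation}
We claim that
\begin{equation}\label{concl}
v\in C(\R;H^m),\qquad\|v(t)-v_1(t)\|_{H^m}\lesssim\rho(t).
\end{equation}
Following \cite{S1}, we look for a solution of the form $v_1+v_2+z$. Then
$z$ must solve (\ref{lin}) with
\[
F=\pt_+(z^2+2v_2z)+\pt_+(2v_1v_2+v_2^2).
\]
By (\ref{hyp}), $\|2v_1v_2+v_2^2\|_{H^{m+1}}\lesssim t^{-1}\rho(t)$, so the
last term is bounded in $\cN^m_\rho$. Also
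$\|\cL v_2\|_{H^m}\lesssim\|v_1^2\|_{H^{m+1}}\lesssim t^{-1}$. Hence
$V(-T\tau)v_2(T\tau)$ is $O(\rho(T))$ in $L^2([1,\Lambda];H^m)$ and $O(1)$
in $H^1([1,\Lambda];H^m)$. Interpolation and $b<2/3$ yield
\[
\sum_{|\beta|\le m}\|\pt_x^\beta v_2\|_{Z_T}\lesssim\rho(T)^{1-b}
=o(T^{-\frac13}).
\]
By (\ref{bil}) and the Leibniz rule, the map $z\mapsto\pt_+(z^2+2v_2z)$ from
a fixed ball of $Z^m_\rho$ to $\cN^m_\rho$ has Lipschitz constant $o(1)$ as
$T\to\infty$. Lemma \ref{lemglob} and a contraction argument give a solution
$z\in Z^m_\rho$. By uniqueness $v=v_1+v_2+z$, and (\ref{concl}) follows from
persistence of regularity.

If $\|v_\infty\|_X<\infty$, then (\ref{decay}) and (\ref{seg}) give
(\ref{hyp}) with $m=2$ and $\rho=\rho_2$. This proves (\ref{rateX}).
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $n\ge1$. For $f=\pt_x^\beta v_\infty$, the function $\widehat G$ in
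(\ref{Y}) is $\operatorname{sgn}(\xi_1\xi_2)|\xi_1\xi_2|^{1/2}$ times a
Schwartz function. It vanishes on the axes, and $G\in L^1$ by the dyadic
decomposition used for $h$ in the proof of Lemma \ref{lemY}. So all
derivatives of $v_\infty$ belong to $Y$. By (\ref{decay}) and Lemma
\ref{lemS} (i), condition (\ref{hyp}) holds for every $m$ with
$\rho=\rho_n$. The assertion is then (\ref{concl}).

(ii) Put $w=v-v_1$ and $W=\sup_{T\le t\le2T}\|w(t)\|_{L^2}$. Since
$v^2\in C(\R;L^1)$, Duhamel's formula holds on the Fourier side. By
(\ref{id}),
\[
\frac i{2\pi}\Delta_T=\Big[e^{-it\omega}\widehat w(t)\Big]_{t=T}^{t=2T}
-i\ell\int_T^{2T}e^{-it\omega}\mathcal F(2v_1w+w^2)\,dt.
\]
We take the norm in $L^2(E_T)$ and apply Lemma \ref{lemS} (ii). Let
\[
d_T=T|E_T|^{\frac12}\sup_{\xi\in E_T}|\xi|.
\]
If $n=0$ or $n=2$, then $d_T\lesssim1$. Estimating both products in $L^1$,
we obtain $\rho_n(T)\lesssim W+W^2$. If $n=1$, then $d_T\lesssim T^{1/5}$.
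In this case we estimate $w^2$ in $L^1$, and $v_1w$ in $L^2$ by
(\ref{decay}). This gives $\rho_1(T)\lesssim W+T^{1/5}W^2$. In all cases
$W\gtrsim\rho_n(T)$ for large $T$.

Finally, $n\ge1$ if and only if $\widehat{v_\infty}$ vanishes on both axes.
The last assertion of the theorem therefore follows from (i) and from the
case $n=0$ of (ii).
\end{proof}

\end{document}
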